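\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\we}{\omega_{\rm eff}}
\newcommand{\rde}{\rho_{_{DE}}}
\newcommand{\Rin}{R_{\rm in}}
\begin{document}
\title{Horizon Formation In The Collapse Of Inhomogeneous Dust Cloud Interacting With Dark Energy, With Arbitrary Shear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
We study the spherical collapse of a dust cloud ($\rho$) interacting with dark energy ($p_{_{DE}}=\omega\rde$), the ratio $\rde/\rho$ varying along each flow line as the $m$-th power of the proper volume. The inhomogeneity and the shear are arbitrary, and no expansion near the singularity is assumed. The outcome is governed by the small-volume limit $\omega_*$ of the ratio of total pressure to total density. For $-1<\omega_*\le0$ we prove that the mass inside a non-central shell of a non-phantom mixture, collapsing monotonically to zero areal radius $R$, is at least a constant times $R^{-3\omega_*}$. For $\omega_*>-\frac13$, trapped surfaces form before the matter reaches a radius fixed by the initial data, and the non-central singularity is covered. The exponent and the threshold are both sharp. For $m>0$ the mass stays bounded away from zero, which reverses the no-horizon conclusion of Pandey, Kumar and Srivastava. For a single fluid we obtain a proof of the covering criterion which Cooperstock, Jhingan, Joshi and Singh derived from an ansatz. The method is a minimum principle for the mass function.

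\section{\textbf{INTRODUCTION}}\label{sec1}
The fate of a body which collapses under its own gravity is a basic problem of general relativity. Oppenheimer and Snyder \cite{OS} showed that a homogeneous ball of dust becomes a black hole. Whether trapped surfaces form in other cases, and whether they form early enough to hide the singularity, depends on the matter and on its inhomogeneity. Even for dust, the central singularity can be naked \cite{Chr}.

Supernova observations point to a dark energy component with negative pressure \cite{Riess,Perl}, and such a component changes the problem. When the pressure is non-negative, the mass inside a contracting shell cannot decrease, so a shell which collapses completely must cross its own Schwarzschild radius. When the pressure is negative the mass does decrease, and it can be lost so quickly that no trapped surface appears \cite{JG}. One therefore wants to know how much dark energy is needed to prevent a horizon.

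For mixtures of dust and dark energy this has been studied in special geometries. Cai and Wang \cite{CW} considered a homogeneous star with scale factor $a$ and interaction law $\rde/\rho\propto a^{3m}$, and found that black holes can form; see also \cite{CL,SI}. Bandyopadhyay and Chakraborty \cite{BC} allowed inhomogeneous dust, keeping the flow geodesic and the pressure of the perfect fluid homogeneous. Pandey, Kumar and Srivastava \cite{PKS} took a shear-free inhomogeneous metric and examined $m=\frac12,1$ with $\omega=-1,-\frac23,-\frac32$. They concluded that no apparent horizon forms, except when $m=1$ and $\omega=-1$.

The closest general result is that of Cooperstock, Jhingan, Joshi and Singh \cite{CJJS}. For a single fluid with constant ratio of pressure to density, they argued that the non-central singularity is covered when this ratio exceeds $-\frac13$. They assumed that the density is a function of the areal radius times a function analytic at the singularity, and kept the leading terms. They stressed that their conclusion is conditional on this assumption.

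Here we establish the threshold $-\frac13$ without such an assumption, for the interacting mixture as well as for the single fluid, with arbitrary inhomogeneity and shear. We also obtain the sharp lower bound on the mass, and show that trapping occurs by a definite positive radius. We use the area-radius coordinates of Ori \cite{Ori}. In these coordinates Giamb\`o, Giannoni, Magli and Piccione \cite{GGMP} reduced the barotropic field equations to one equation for the mass (see also \cite{IHM}). They noted that it is elliptic for a linear equation of state with negative pressure, and went on to study positive pressure. Our new step is to apply the classical method of barriers \cite{GT} in the elliptic case, comparing the mass of an arbitrary solution with that of homogeneous balls.

Section~\ref{sec2} gives the field equations and the minimum principle. Sections~\ref{sec3} and \ref{sec4} treat dust and dark energy separately. Section~\ref{sec5} treats the interacting mixture and ends with the main theorem. Section~\ref{sec6} contains concluding remarks.

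\section{\textbf{Matter distribution and the field equations}}\label{sec2}
In comoving coordinates, with $G=c=1$, the interior of the star has the metric
\begin{equation}\label{metric}
ds^2=A^2dt^2-B^2dr^2-R^2d\Omega^2 ,
\end{equation}
where $A,B,R$ are smooth positive functions of $(t,r)$. The shear-free metric of \cite{PKS} is the case $B=R$. As in \cite{CW,PKS}, the two components share the four-velocity $u_i=A\delta^0_i$, and
\begin{equation}
T_{ij}=(\epsilon+p)u_iu_j-pg_{ij},\qquad \epsilon=\rho+\rde>0,\qquad p=\omega\rde .
\end{equation}
A dot and a prime denote $\partial_t$ and $\partial_r$. The Misner--Sharp mass \cite{MS} is
\begin{equation}\label{mass}
M=\frac R2\left(1+U^2-\Gamma^2\right),\qquad U=\frac{\dot R}{A},\qquad \Gamma=\frac{R'}{B}.
\end{equation}
The null expansions of a sphere are proportional to $U\pm\Gamma$, so a contracting sphere is trapped exactly when $2M>R$. Following \cite{CW,PKS}, we identify black hole formation with the development of trapped spheres. We need the field equations
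\begin{gather}
\dot M=-4\pi R^2p\dot R,\qquad M'=4\pi R^2\epsilon R',\label{MS}\\
\frac{\Gamma'}{B}-\frac{U\dot B}{AB}=\frac{M}{R^2}-4\pi R\epsilon,\label{G00}\\
\dot\epsilon+(\epsilon+p)\,\partial_t\ln(BR^2)=0 .\label{energy}
\end{gather}
Equation (\ref{G00}) is the $G_{00}$ equation and (\ref{energy}) is the conservation of energy.

The proper volume of a fluid element is proportional to $BR^2$. We take the interaction law
\begin{equation}\label{law}
z\equiv\frac{\rde}{\rho}=\gamma(r)\,(BR^2)^m ,
\end{equation}
where $\gamma$ is an arbitrary smooth positive function if $m\ne0$, and a positive constant if $m=0$. This contains the law of \cite{CW} for a homogeneous star, and the law $z=\gamma R^{3m}$ of \cite{PKS} when $B=R$. The ratio $\we=p/\epsilon$ and its limit at zero volume are
\begin{equation}\label{wstar}
\we=\frac{\omega z}{1+z},\qquad
\omega_*=\begin{cases}0,& m>0,\\ \omega\gamma/(1+\gamma),& m=0,\\ \omega,& m<0.\end{cases}
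\end{equation}
For dark energy alone we put $\we=\omega_*=\omega$.

If $m\ne0$, equation (\ref{energy}) integrates to $4\pi BR^2\epsilon=f(r)(1+z)^{-\omega/m}$ with $f>0$. If $\we$ is a constant other than $-1$, it shows that $f=4\pi BR^2\epsilon^{1/(1+\omega_*)}$ depends on $r$ only. In either case put
\begin{equation}
N=\int f\,dr,\qquad v=\frac{4\pi BR^2}{f},\qquad b=\frac{B}{f}=\frac{v}{4\pi R^2}.
\end{equation}
The shell label $N$ acts as a particle number, and $v$ as the volume per particle. Then $\epsilon=e(v,N)/v$, where
\begin{equation}\label{eos}
e=\begin{cases}(1+z)^{-\omega/m},\quad z=g(N)v^m,& m\neq0,\\ v^{-\omega_*},&\we\ \text{constant},\end{cases}
\end{equation}
and $g=\gamma\,(f/4\pi)^m$ is a smooth positive function fixed by the initial data. Differentiation gives
\begin{equation}\label{thermo}
p=-e_v,\qquad h\equiv e+pv=(1+\we)e,\qquad h_v=vp_v .
\end{equation}
Subscripts on $e,p,h$ denote partial derivatives with respect to $(v,N)$.

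We now say what is meant by collapse. Consider a layer $N_1\le N\le N_2$ of non-central shells, with initial radii $\Rin(N)>0$ and initial masses $M\ge M_0>0$. Let $R_0=\max\Rin$ and $0<R_1<\min\Rin$. The layer \emph{contracts to the radius $R_1$} if, on each shell, the solution remains smooth with
\begin{equation}\label{collapse}
\dot R<0,\qquad M\ge0
\end{equation}
until that shell has radius $R_1$. The layer \emph{collapses completely} if this holds for every $R_1>0$. The shells need not reach a given radius at the same time.

The condition $M\ge0$ is automatic for an ordinary star. By (\ref{MS}), along a curve $R=\text{constant}$,
\begin{equation}\label{mono}
\frac{dM}{dr}=4\pi R^2(\epsilon+p)R' .
\end{equation}
Suppose that a contracting star has a regular initial centre and no shell crossing ($R'>0$), and that its inner shells also contract to the radius considered. Then this curve, followed inwards, ends on the initial slice. If $\epsilon+p\ge0$, the mass is therefore at least its positive initial value at the same radius.

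Since $\dot R<0$, we can use $(N,R)$ as coordinates on the compact region
\[
D=\{N_1\le N\le N_2,\ R_1\le R\le\Rin(N)\}.
\]
We have $A^{-1}\partial_t=U\partial_R$ and $B^{-1}\partial_r=b^{-1}\partial_N+\Gamma\partial_R$. Equations (\ref{MS}) and (\ref{G00}) become
\begin{gather}
M_R=-4\pi R^2p,\qquad M_N=h\Gamma,\label{first}\\
\Gamma_N+b\Gamma\Gamma_R-U^2b_R=\frac{bM}{R^2}-\frac eR .\label{second}
\end{gather}

We next derive the minimum principle. Let $\Psi(N,R)$ be a smooth trial function. Suppose that $F=M-\Psi$ has a local minimum at an interior point $P$ of $D$, and that $p_v>0$ and $h>0$ at $P$. Since $\Psi_R=M_R$ at $P$, the implicit function theorem defines smooth functions $\hat v,\hat\Gamma,\hat b$ near $P$ by
\begin{equation}\label{hats}
\Psi_R=-4\pi R^2p(\hat v,N),\qquad \Psi_N=h(\hat v,N)\hat\Gamma,\qquad \hat b=\frac{\hat v}{4\pi R^2},
\end{equation}
with $\hat v=v$ at $P$. Then also $\hat b=b$ and $\hat\Gamma=\Gamma$ at $P$. Subtract (\ref{hats}) from (\ref{first}) and differentiate at $P$ in any direction $\partial$. Using $h_v=vp_v$, we find
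\[
\partial F_R=-4\pi R^2p_v\,\partial(v-\hat v),\qquad
\partial F_N=h\,\partial(\Gamma-\hat\Gamma)-b\Gamma\,\partial F_R .
\]
The Hessian of $F$ at $P$ is non-negative. Taking $\partial=\partial_R$ in the first identity gives $b_R\le\hat b_R$. Taking $\partial=\partial_N+b\Gamma\partial_R$ in the second gives
\[
h\,(\partial_N+b\Gamma\partial_R)(\Gamma-\hat\Gamma)=F_{NN}+2b\Gamma F_{NR}+b^2\Gamma^2F_{RR}\ge0 .
\]
Inserting these two inequalities in (\ref{second}) proves the following.

\begin{lemma}
At an interior local minimum of $M-\Psi$ where $p_v>0$ and $h>0$,
\begin{equation}\label{key}
\hat\Gamma_N+b\Gamma\hat\Gamma_R-U^2\hat b_R\le\frac{bM}{R^2}-\frac eR .
\end{equation}
\end{lemma}

All our trial functions are built from
\begin{equation}\label{q}
q(N)=\delta\,(N-N_1)(N_2-N),\qquad 0<\delta\le1 .
\end{equation}
Thus $q$ and its derivatives $q_N,q_{NN}$ are $O(\delta)$. Throughout, $J$ is a compact interval in $(N_1,N_2)$. The letters $c$ and $K$ denote positive constants, which may change from line to line. They may depend on the initial data, the equation of state and $J$, but not on $R_1$ or on the later evolution.

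\section{\textbf{Collapse of the Dust Cloud}}\label{sec3}
For dust alone, (\ref{first}) gives $M_R=0$. More generally, if $p\ge0$, and in particular for any mixture with $\omega\ge0$, we have $M_R\le0$. Hence $M\ge M_0$ throughout the collapse, and each shell is trapped once $R<2M_0$. This argument is well known \cite{CJJS}.

When $p<0$ it fails, because $M_R>0$ and the mass may tend to zero with $R$. From now on $\omega<0$, and the task is to bound the loss of mass.

\section{Collapse of Dark Energy}\label{sec4}
\textbf{Case (i) $-1<\omega<0$.}
Here $e=v^{\kappa}$ with $\kappa=-\omega$. So that the calculation also serves for the mixture, we use only the following properties, for $v>0$ and $N_1\le N\le N_2$:
\begin{itemize}
\item[(E1)] $p<0$, $p_v>0$ and $h>0$;
\item[(E2)] $\theta\equiv e_N/h$ is bounded, and so are $\theta_N$ and $v\theta_v$;
\item[(E3)] for some $\kappa\in(0,1)$, the ratio $e/v^\kappa$ is bounded above, and has a positive lower bound on each set where $v$ is bounded.
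\end{itemize}
They hold for $e=v^\kappa$, with $\theta=0$.

Let $V=\frac{4\pi}{3}R^3$. We compare $M$ with the mass of a homogeneous ball of radius $R$ containing $q$ particles,
\begin{equation}\label{barrier1}
\Psi=q\,e\!\left(V/q,N\right).
\end{equation}
By (E3), $0\le\Psi\le Kq^{1-\kappa}V^\kappa$. So $\Psi$ extends continuously to $D$, and vanishes on the sides $N=N_1$ and $N=N_2$. From (\ref{thermo}),
\[
\Psi_R=-4\pi R^2p(V/q,N),\qquad \Psi_N=h\,(q_N+q\theta),
\]
where $h$ and $\theta$ are evaluated at $(V/q,N)$.

Suppose that $M-\Psi$ has an interior local minimum. Since $p$ is strictly increasing in $v$, we have $v=V/q$ at that point. The functions (\ref{hats}) are then
\[
\hat v=\frac Vq,\qquad \hat b=\frac{R}{3q},\qquad \hat\Gamma=q_N+q\,\theta(\hat v,N).
\]
In particular $\hat b_R=b/R$ and $e/R=3b\Psi/R^2$ at the minimum. Multiply (\ref{key}) by $R/b=3q$ and substitute $U^2=\Gamma^2-1+2M/R$. This gives
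\begin{equation}\label{sub}
1+3q\hat\Gamma_N+\hat\Gamma R\hat\Gamma_R-\hat\Gamma^2\le\frac{3(M-\Psi)}{R}.
\end{equation}
Now
\[
\hat\Gamma_N=q_{NN}+q_N(\theta-v\theta_v)+q\theta_N,\qquad R\hat\Gamma_R=3q\,v\theta_v .
\]
By (E2), these two quantities and $\hat\Gamma$ are $O(\delta)$, uniformly on the interior of $D$. The left side of (\ref{sub}) is therefore $1+O(\delta^2)$.

Fix $\delta$ so small that this is positive, and that $\Psi\le M_0$ for $R\le R_0$. Neither requirement involves $R_1$. Then $M-\Psi>0$ at every interior local minimum. On the sides of $D$ and on the initial curve $R=\Rin(N)$ we have $M-\Psi\ge0$. On the remaining edge $R=R_1$ we have $M-\Psi\ge-KR_1^{3\kappa}$. Since $D$ is compact, the last inequality holds throughout $D$.

For $N\in J$, the function $q$ has a positive lower bound and $V/q$ is bounded. So (E3) gives $\Psi\ge cR^{3\kappa}$ there, and we have proved the following.

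\begin{proposition}\label{P1}
Assume (E1)--(E3). If the layer contracts to the radius $R_1$, then
\begin{equation}\label{bound1}
M(N,R)\ge cR^{3\kappa}-KR_1^{3\kappa}\qquad\text{for } N\in J,\ R_1\le R\le\Rin(N).
\end{equation}
\end{proposition}

In a complete collapse we may let $R_1\to0$, which gives $M\ge cR^{-3\omega}$. Hence $2M/R\to\infty$ when $\omega>-\frac13$.

There are many inhomogeneous solutions to which the proposition applies. For $e=v^\kappa$, equations (\ref{mass}) and (\ref{first}) express $v$, $\Gamma$ and $U^2$ through $M$ and its first derivatives. Equation (\ref{second}) becomes an elliptic equation for $M$, equivalent to the field equations \cite[Theorem 2.1]{GGMP}. The flat Friedmann solution is $M=Ne(V/N)$. The linearisation there has zeroth order coefficient $-3b/R^2<0$. So its Dirichlet problem is uniquely solvable in $C^{2,\alpha}$ on any smooth bounded domain with closure in $\{N>0,R>0\}$ \cite[Theorem 6.14]{GT}. By the implicit function theorem, every small smooth change of the boundary values gives a new solution. The domain may reach as close to $R=0$ as we wish. If its boundary contains a segment of a shell, values not of the form $c_1R^{3\kappa}+c_2$ on that segment give a solution with shear, since zero shear means $v\propto R^3$ along each shell.

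\medskip\noindent
\textbf{Case (ii) $\omega\le-1$ (vacuum energy and phantom fluid).}
Now $\epsilon+p\le0$, so the sign in (\ref{mono}) is reversed. Take a contracting star with a regular initial centre and no shell crossing, as described after (\ref{mono}). The mass of any sphere is at most the initial mass at the same areal radius. If such a star is initially untrapped, it stays untrapped, whatever its inhomogeneity and shear. This is the mechanism by which accreted phantom energy lowers the mass of a black hole \cite{BDE}. It excludes, for these stars, the phantom black holes proposed in \cite{PKS}.

\section{Collapse of Dust Cloud Interacting with Dark Energy}\label{sec5}
For $m\ne0$ we have $p=\we e/v$, and differentiation of (\ref{eos}) gives
\begin{equation}\label{ders}
\begin{gathered}
\lambda\equiv-\frac{vp_v}{p}=1+\we-\frac{m}{1+z},\qquad
\frac{e_N}{e}=-\frac{\we}{m}\frac{g_N}{g},\\
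v\,\partial_v\we=\frac{m\,\we}{1+z},\qquad
\partial_N\we=\frac{\we}{1+z}\frac{g_N}{g}.
\end{gathered}
\end{equation}
The sign of $m$ decides which component dominates at small volume, and we treat the two cases in turn.

\begin{center}\textbf{(A).\quad $m\le0$}\end{center}
Suppose $-1<\omega_*<0$, and put $\kappa=-\omega_*$. For $m=0$ we have $e=v^\kappa$, which was treated in section~\ref{sec4}. For $m<0$ we have $1+\we\ge1+\omega>0$. Then $h>0$ and $\lambda>0$, which gives (E1). Next,
\[
\theta=-\frac{g_N}{mg}\,\frac{\we}{1+\we},
\]
so (E2) follows from (\ref{ders}). Finally $e/v^\kappa=(v^{-m}+g)^{\kappa/m}$, which gives (E3). Thus the bound (\ref{bound1}) holds for the mixture, with any profile $\gamma(r)$.

\begin{center}\textbf{(B).\quad $m>0$}\end{center}
Here we assume that the mixture as a whole is not phantom, in the sense that
\begin{equation}\label{nec}
\epsilon+p\ge\nu\epsilon\quad\text{in the layer, for some constant }\nu>0 .
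\end{equation}
For $\omega>-1$ this is automatic, with $\nu=1+\omega$. For $\omega\le-1$ it holds if it holds initially and the fluid elements do not expand, because $\we$ increases as $v$ decreases. Constants may now depend on $\nu$.

We need three properties of the equation of state.
\begin{itemize}
\item[(F1)] $e\ge1$ and $h\ge\nu$ in the states allowed by (\ref{nec}).
\item[(F2)] As $v\to0$, uniformly in $N$, we have $e\to1$, $h\to1$, $\we=O(v^m)$, $|p|\sim|\omega|gv^{m-1}$ and $\lambda\to1-m$. The quantities $vh_v/h$, $h_N/h$ and $p_N/p$ remain bounded.
\item[(F3)] For each $v_1>0$, $|p|$ is bounded on the allowed states with $v\ge v_1$.
\end{itemize}
The first two follow from (\ref{eos}), (\ref{thermo}) and (\ref{ders}). For the third, note that if the state $v$ is allowed then $1+\we>0$ on $(0,v]$. Since $v\,\partial_v\ln\epsilon=-(1+\we)$, it follows that $|p|\le\epsilon\le\epsilon(v_1,N)$.

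The function (\ref{barrier1}) does not vanish at $R=0$ in this case, so we use instead
\begin{equation}\label{barrier2}
\Psi=q\,(1+x)-\eta\ln\frac{R_0}{R},\qquad x=\left(\frac{R}{R_0}\right)^{\beta},\qquad \beta=\min\{m,1\},
\end{equation}
with $\eta>0$. We show that, for small $\delta$, the function $M-\Psi$ has no negative local minimum in the interior of $D$. Suppose that $P$ is such a minimum. In the three steps below all quantities are evaluated at $P$, and the constants are independent of $\delta$ and $\eta$.

\emph{Step 1: the radius is small.} We have $M<\Psi\le2q$. By (\ref{first}) and (F1),
\[
|\Gamma|=\frac{|\Psi_N|}{h}\le K\delta\le\frac12
\]
for small $\delta$. Equation (\ref{mass}) then gives
\begin{equation}\label{s1}
\frac{2M}{R}\ge\frac34,\qquad U^2\le\frac{2M}{R},\qquad R\le\frac{16}{3}\,q\le K\delta .
\end{equation}

\emph{Step 2: the density is large.} Since $M_R=\Psi_R$,
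\begin{equation}\label{s2}
4\pi R^3|p|=\beta qx+\eta .
\end{equation}
With $q\ge3R/16$ this yields $|p|\ge cR^{\beta-2}\ge c/\delta$. If $m\ge1$, then $|p|$ is bounded on all allowed states, by (F2) and (F3). In that case we already have a contradiction for small $\delta$.

Let $0<m<1$, so that $\beta=m$. By (F3), $v$ is as small as we please when $\delta$ is small, and (F2) applies. It gives $v^{m-1}\ge cR^{m-2}$, so that
\[
v\le KR^{(2-m)/(1-m)}\le KR^2,\qquad |\we|\le KR^{2m}.
\]
Using (\ref{s2}), $|p|v=|\we|e$ and $M<2q$, we obtain
\begin{equation}\label{s3}
\frac{bM}{R}=\frac{|\we|\,e\,M}{mqx+\eta}\le KR^m\le K\delta^m .
\end{equation}
By (\ref{s1}), $b$ and $bU^2$ are also at most $K\delta^m$.

\emph{Step 3: the Lemma is violated.} For small $\delta$ we have $\lambda\ge(1-m)/2$. Hence $p_v>0$ and the Lemma applies. Near $P$ the function $\hat v$ satisfies (\ref{s2}) identically. Its logarithmic derivatives at $P$ are given by
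\[
\lambda R\,\partial_R\ln\hat v=3-\frac{m^2qx}{mqx+\eta},\qquad
\lambda\,\partial_N\ln\hat v=\frac{p_N}{p}-\frac{mq_Nx}{mqx+\eta}.
\]
Thus $|R\,\partial_R\ln\hat v|\le K$ and $|\partial_N\ln\hat v|\le K(1+\delta/q)$. Since $\hat\Gamma=q_N(1+x)/h(\hat v,N)$, property (F2) gives
\[
|R\hat b_R|\le Kb,\qquad |R\hat\Gamma_R|\le K\delta,\qquad
|R\hat\Gamma_N|\le K\delta\left(R+\frac{\delta R}{q}\right)\le K\delta^2 ,
\]
where the last inequality uses (\ref{s1}). Multiplying (\ref{key}) by $R$ and using (\ref{s3}), we find
\[
1\le e\le\frac{bM}{R}+U^2R\hat b_R-R\hat\Gamma_N-b\Gamma R\hat\Gamma_R\le K\delta^m .
\]
This is false for small $\delta$, so no such point $P$ exists.

Fix such a $\delta$, small enough that also $2\bar q\le M_0$, where $\bar q=\max q$. Choose $\eta=2\bar q/\ln(R_0/R_1)$. Then $\Psi\le0\le M$ on the sides of $D$ and on the edge $R=R_1$, while $\Psi\le M_0\le M$ on the initial curve. Hence $M\ge\Psi$ throughout $D$, and we have proved the following.

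\begin{proposition}\label{P2}
Let $m>0$ and $\omega<0$, and assume (\ref{nec}). There is $\delta>0$, depending only on the initial data, the equation of state and $\nu$, with the following property. If the layer contracts to the radius $R_1$, then on $D$
\begin{equation}\label{bound2}
M(N,R)\ge q(N)-2\bar q\,\frac{\ln(R_0/R)}{\ln(R_0/R_1)} .
\end{equation}
In a complete collapse, $M\ge q(N)>0$ on each shell with $N_1<N<N_2$.
\end{proposition}

Condition (\ref{nec}) is needed only in the late stage of a complete collapse. Indeed, $M_R>0$ and $M\ge0$ imply $M>0$, so the initial curve can be replaced by any lower line $R=\text{constant}$. If $v$ decreases to zero along each shell, the convergence is uniform by Dini's theorem. Then (\ref{nec}) holds below some such line, whatever the value of $\omega$.

This is the situation in the model of \cite{PKS}, where $v\propto R^3$ along each shell. For every $m>0$ and every $\omega<0$, a complete collapse in that model retains positive mass and becomes trapped. This includes the five cases for which \cite{PKS} reports no horizon. That report rests on the assertion that certain algebraic equations have no real root. The first of them has the form $R(1+\gamma R^{3/2})=\text{constant}$, and has a positive root whenever the constant is positive.

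\begin{center}\textbf{(C).\quad The threshold}\end{center}
Both (\ref{bound1}) and (\ref{bound2}) give, for $N\in J$,
\[
M\ge cR^{-3\omega_*}-E(R,R_1),\qquad E(R,R_1)\to0\ \text{ as }R_1\to0\text{ at fixed }R,
\]
with $c$ and $E$ fixed in advance of the evolution. Let $\omega_*>-\frac13$. We can choose $R_J<\min\Rin$ such that $cR^{-3\omega_*}\ge R$ for $R\le R_J$, and then $R_*<R_J$ such that $E(R_J,R_*)<R_J/2$. If the layer contracts to $R_*$, then $2M>R$ on the shells of $J$ at $R=R_J$. If it collapses completely, then $2M\ge2R$ on these shells for all $R\le R_J$.

In the trapped region the gradient of $R$ is timelike, and $R$ decreases along every future-directed causal curve. So no causal curve in the layer can have $R\to0$ and $N\to N_0\in(N_1,N_2)$ towards its past, for its early part would lie in the trapped region. The singularity of these shells is not even locally naked.

For sharpness, take the flat homogeneous star of \cite{CW}, with
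\[
A=1,\quad B=a(t),\quad R=ra(t),\quad z=\gamma_0a^{3m},\quad \dot a=-a\sqrt{8\pi\epsilon/3},\quad a(0)=1 .
\]
The scale factor decreases to zero, in finite or infinite time. By (\ref{energy}), $\epsilon a^{3(1+\omega_*)}$ is bounded and has a positive limit as $a\to0$. The same is true for dark energy alone. Since $M=\frac{4\pi}{3}\epsilon R^3$, the product $MR^{3\omega_*}$ has a positive limit on each shell. If $\omega_*\le-\frac13$, then $2M/R=\frac{8\pi}{3}r^2\epsilon a^2\le Kr^2$, so a sufficiently small star is never trapped.

Collecting these results, we obtain the main theorem.

\begin{theorem}
Consider a layer in a smooth spherically symmetric solution, with arbitrary inhomogeneity and shear. Let the matter be dark energy alone, or dust and dark energy obeying (\ref{law}), with $\omega<0$. Contraction and complete collapse are understood as in (\ref{collapse}). If $m>0$ and $\omega\le-1$, assume also (\ref{nec}). Let $J\subset(N_1,N_2)$ be compact.
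\begin{itemize}
\item[(a)] If $\omega_*>-1$ and the layer collapses completely, then $M\ge cR^{-3\omega_*}$ on the shells of $J$, for some $c>0$. The exponent cannot be improved.
\item[(b)] If $\omega_*>-\frac13$, there are radii $0<R_*<R_J$, depending only on the initial data, the equation of state, $\nu$ and $J$, with the following properties. If the layer contracts to $R_*$, each shell of $J$ is trapped when its radius is $R_J$. If the layer collapses completely, these shells are trapped for all $R\le R_J$, and their singularity is covered.
\item[(c)] For every choice of parameters with $\omega_*\le-\frac13$, there is a complete collapse in which no sphere of symmetry is ever trapped.
\end{itemize}
\end{theorem}

In a completely collapsing star with $R'>0$ and $\epsilon+p\ge0$, equation (\ref{mono}) carries the mass bound to all outer shells. So for $\omega_*>-\frac13$ the surface of such a star also becomes trapped.

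\section{Concluding Remarks}\label{sec6}
We have examined the collapse of dust, of dark energy and of their interacting mixture, without restricting the inhomogeneity or the shear. Under the hypotheses of the theorem, complete collapse forces trapped surfaces exactly when $\omega_*>-\frac13$. This covers every $\omega$ when $m>0$, where the singularity has positive mass. It covers $\omega\gamma/(1+\gamma)>-\frac13$ when $m=0$, and $\omega>-\frac13$ when $m<0$. Inhomogeneity and shear therefore do not remove the black holes found by Cai and Wang \cite{CW} in the dust-dominated case. For a single fluid, the covering criterion of \cite{CJJS} holds without its analyticity assumption.

The theorem is an a priori statement about smooth solutions, and does not assert that given initial data collapse. It says that, for $\omega_*>-\frac13$, a layer with non-negative mass must stop contracting, lose regularity or become trapped before it reaches $R_*$. Where $p_v>0$ and $h>0$ the squared sound speed is negative. This familiar defect of fluid models of dark energy is also what provides the minimum principle. We make no claim about the central singularity, which can be naked even for dust \cite{Chr}, or about the event horizon, which depends on the exterior. For $\omega_*\le-\frac13$ we have shown that trapping is not forced, but not that it is always absent.

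\end{document}
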